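\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\spfl}{\mathfrak{sf}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathrm n_-}
\newcommand{\nper}{\mathrm n_{\mathrm{per}}}
\newcommand{\dd}{\,\mathrm d}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Broken Jacobi fields and iteration]{Broken Jacobi fields and iteration\\ of closed semi-Riemannian geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the spectral flow of a closed semi-Riemannian geodesic from the index of a Hermitian form on a finite dimensional space of broken Jacobi fields. The iteration formula and the uniform linear growth theorem of Javaloyes and Piccione then follow by linear algebra, with a sharp error bound.
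\end{abstract}

\maketitle

\section{Introduction}

Each closed geodesic $\gamma$ produces infinitely many critical points of the action functional, namely its iterates $\gamma^{(N)}$. To count closed geodesics by Morse theory one must therefore know how the index depends on $N$. For Riemannian metrics Bott \cite{Bott} expressed this index as a sum over the $N$-th roots of unity, and the resulting linear growth underlies the multiplicity theorem of Gromoll and Meyer \cite{GM}.

Let now $(M,g)$ be a semi-Riemannian manifold of dimension $n$ and index $\nu$. If $\nu>0$ the Morse index is infinite, and its role is taken by the spectral flow $\spfl(\gamma)$ of Benevieri and Piccione \cite{BP}. Javaloyes and Piccione \cite{JP} extended Bott's theory to this invariant. They constructed a step function $\lambda_\gamma:\Sone\to\Z$ satisfying the \emph{Fourier theorem}
\begin{equation}\label{eq:introfourier}
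\spfl\big(\gamma^{(N)}\big)=\sum_{w^N=1}\lambda_\gamma(w),
\end{equation}
and deduced that there are real constants $L_\gamma$ and $C$ such that
\begin{equation}\label{eq:introgrowth}
\big|\spfl\big(\gamma^{(N+P)}\big)-\spfl\big(\gamma^{(N)}\big)-PL_\gamma\big|\le C\qquad\text{for all }N,P\ge1,
\end{equation}
the sequence $\spfl(\gamma^{(N)})$ being bounded exactly when $L_\gamma=0$ (see \cite[Theorem~5.3, Proposition~6.9, Corollary~6.10]{JP}).

Their argument uses the spectral flow on varying domains, the restriction formula of \cite{BP}, which rests on the theory of Fredholm pairs, the semi-Riemannian Morse index theorem, and a count of roots of unity between the eigenvalues of the Poincar\'e map. Formulas of type \eqref{eq:introfourier} also follow from the decomposition of the spectral flow under a symmetry, due to Hu and Sun \cite{HS} and Hu and Wu \cite{HW}; that decomposition alone gives no growth estimate. For non lightlike geodesics, Hu, Portaluri and Yang \cite{HPY} proved such a formula for a related spectral index, and expressed this index through a Maslov-type index. This opens a second route to growth estimates, by way of the iteration theory of symplectic paths \cite{Long}.

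The aim of this paper is to prove \eqref{eq:introfourier} and \eqref{eq:introgrowth} without these tools. We observe that Morse's subdivision of a geodesic does not need the index form to be positive on short arcs: it is enough that it be \emph{invertible} there, and this holds in every signature. Cutting each period into $m$ short arcs, we obtain the exact formula (Proposition~\ref{prop:reduction})
\begin{equation}\label{eq:introred}
\spfl\big(\gamma^{(N)}\big)=(mN-1)\nu-\big(\text{index on periodic broken Jacobi fields}\big).
\end{equation}
The rest takes place in finite dimensions. Diagonalizing a shift gives \eqref{eq:introfourier} (Theorem~\ref{thm:fourier}). Intersecting with a subspace of codimension $n$ and averaging over the circle gives (Theorem~\ref{thm:growth})
\begin{equation}\label{eq:introsharp}
\nper\big(\gamma^{(N)}\big)-n\le\spfl\big(\gamma^{(N)}\big)+\nu-NL_\gamma\le n,
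\end{equation}
where $\nper$ is the dimension of the space of periodic Jacobi fields. Hence \eqref{eq:introgrowth} holds with $C=2n$, whereas the constant of \cite{JP} can be quadratic in $n$. No assumption is made on nondegeneracy or causal character. The only results we quote are three formal properties of the spectral flow, listed in Section~\ref{sec:abstract}. As in \cite{JP}, we work with a periodic frame; Subsection~\ref{sub:frames} covers the geodesics that have none.

The ingredients are classical. Broken Jacobi fields are due to Morse (see \cite[\S15]{Milnor}), and the twisted boundary conditions and their decomposition to Bott. The comparison of periodic and fixed endpoint conditions also goes back to Morse; see \cite{BTZ}, and \cite[Lemma~6.2]{CDZ} for a recent short proof of Riemannian linear growth by this device. Inequalities of the form \eqref{eq:introsharp} are due to Rademacher \cite{Rad} for the Morse index and to Liu and Long \cite{LL} for Maslov-type indices. The closest treatment in spirit is Mazzucchelli's survey \cite{Maz}, which develops Bott's theory in finite dimensions for Chaperon's generating families; our Section~\ref{sec:fourier} parallels \cite[\S2.1]{Maz}. The contribution of this paper is formula \eqref{eq:introred}, which makes these elementary arguments apply directly to the semi-Riemannian spectral flow.

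\section{Spectral flow and finite dimensional reduction}\label{sec:abstract}

A bounded Hermitian form $Q=\langle T\cdot,\cdot\rangle$ on a separable complex Hilbert space $H$ is called \emph{Fredholm}, or \emph{invertible}, if the operator $T$ is. Its index is denoted by $\ind(Q)$. We write $\spfl(Q_t)$ for the spectral flow of a norm continuous path $(Q_t)_{t\in[a,b]}$ of Fredholm forms. Like \cite{JP}, we follow the convention of Phillips \cite{Ph}, which allows degenerate endpoints. We need the following properties.
\begin{itemize}
\item[(i)] If $\dim H<\infty$, then $\spfl(Q_t)=\ind(Q_a)-\ind(Q_b)$.
\item[(ii)] The spectral flow is additive under direct sums, and it vanishes on paths of invertible forms.
\item[(iii)] If $M_t$ is a norm continuous path of automorphisms of $H$, then $\spfl\big(Q_t(M_t\cdot,M_t\cdot)\big)=\spfl(Q_t)$.
\end{itemize}
The first two are immediate from the definition in \cite{Ph}. The third is the usual invariance under cogredience; see, e.g., \cite[Theorem~1.1]{HW}.

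The next lemma is block Gaussian elimination. It is the elementary case of the restriction problem studied in \cite{BP}.

\begin{lem}\label{lem:schur}
Let $(Q_t)_{t\in[a,b]}$ be a continuous path of bounded Hermitian forms on $H$, all invertible on a closed subspace $\mathcal V$ of finite codimension. Let $E_t$ be the $Q_t$-orthogonal space of $\mathcal V$. Then $H=\mathcal V\oplus E_t$, each $Q_t$ is Fredholm, and
\[\spfl(Q_t)=\ind\big(Q_a|_{E_a}\big)-\ind\big(Q_b|_{E_b}\big).\]
\end{lem}

\begin{proof}
Write the operator of $Q_t$ on $\mathcal V\oplus\mathcal V^\perp$ as $\left(\begin{smallmatrix}A_t&C_t\\ C_t^*&F_t\end{smallmatrix}\right)$. Then $A_t$ is invertible and $E_t=\{(v,y):A_tv+C_ty=0\}$. The automorphism $M_t(v,y)=(v-A_t^{-1}C_ty,\,y)$ is continuous in $t$, is the identity on $\mathcal V$, and maps $\mathcal V^\perp$ onto $E_t$. So $Q_t(M_t\cdot,M_t\cdot)$ is the direct sum of the invertible form $Q_t|_{\mathcal V}$ and of a form on the finite dimensional space $\mathcal V^\perp$ isomorphic to $Q_t|_{E_t}$. Apply (iii), (ii) and (i).
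\end{proof}

\section{Spectral flow and broken Jacobi fields}\label{sec:geodesic}

\subsection{The setup}
We recall the definitions of \cite{BP,JP}. Let $\gamma:\R\to M$ be a geodesic of period $1$, and let $\gamma^{(N)}(s)=\gamma(Ns)$. Fix a smooth $1$-periodic orthonormal frame along $\gamma$, and use it to identify complexified vector fields along $\gamma$ with maps into $\C^n$. The metric becomes a constant Hermitian form $G$, whose matrix, also called $G$, is diagonal with $\nu$ entries $-1$ and $n-\nu$ entries $1$. The covariant derivative becomes $D=\frac{\mathrm d}{\mathrm ds}+\Gamma_s$, and the curvature operator $R(\dot\gamma,\cdot)\dot\gamma$ becomes a matrix $R_s$. Both $\Gamma$ and $R$ are smooth and $1$-periodic; $\Gamma_s$ is $G$-antisymmetric and $R_s$ is $G$-symmetric.

\emph{Jacobi fields} are the solutions of $D^2U=RU$. The \emph{linearized Poincar\'e map} $\mathfrak P$ sends $\big(U(0),DU(0)\big)$ to $\big(U(1),DU(1)\big)$ for each Jacobi field $U$, so that $\nper(\gamma^{(N)})=\dim\Ker(\mathfrak P^N-\Id)$. The index form over $[0,t]$ is
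\[I_t(U,W)=\int_0^t\big[G(DU,DW)+G(RU,W)\big]\dd s.\]
Give $\mathcal H=H^1([0,1],\C^n)$ the norm $\|V\|^2=|V(0)|^2+\|V'\|_{L^2}^2$. For $t>0$, the substitution $V(r)=U(tr)$ turns $tI_t$ into the form
\[B_t(V,W)=\int_0^1\big[G(V'+t\Gamma_{tr}V,\,W'+t\Gamma_{tr}W)+t^2G(R_{tr}V,W)\big]\dd r\]
on $\mathcal H$. This expression is norm continuous in $t\ge0$. For $z\in\Sone$ and an integer $N\ge1$, put $\mathcal H_z=\{V\in\mathcal H:V(1)=zV(0)\}$ and
\[\lambda_\gamma(z,N)=\text{spectral flow of }[0,N]\ni t\longmapsto B_t|_{\mathcal H_z}.\]
(The Fredholm property follows from Lemmas~\ref{lem:schur} and~\ref{lem:short}.) The \emph{spectral flow function} of $\gamma$ and the \emph{spectral flow} of $\gamma^{(N)}$ are
\[\lambda_\gamma(z)=\lambda_\gamma(z,1),\qquad\spfl\big(\gamma^{(N)}\big)=\lambda_\gamma(1,N).\]

\subsection{Subdivision}
Choose $c>0$ with $\|\Gamma_s\|\le c$ and $\|R_s\|\le c^2$ for all $s$, and fix an integer $m\ge3c$. Let $\mathcal V_N\subset\mathcal H$ consist of the maps that vanish at the points $j/(mN)$, $0\le j\le mN$. It is closed, has finite codimension, and lies in every $\mathcal H_z$.

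\begin{lem}\label{lem:short}
For $0\le t\le N$, the form $B_t$ is invertible on $\mathcal V_N$.
\end{lem}

\begin{proof}
For $V\in\mathcal V_N$ we have $\|V\|=\|V'\|_{L^2}$, and the Cauchy--Schwarz inequality on each subinterval gives $t\|V\|_{L^2}\le t\|V\|/(mN)\le\|V\|/m$. Therefore
\[\big|B_t(V,W)-B_0(V,W)\big|\le\Big(\frac{2c}m+\frac{2c^2}{m^2}\Big)\|V\|\,\|W\|\le\frac89\,\|V\|\,\|W\|\]
on $\mathcal V_N$. There $B_0$ is represented by the unitary operator $V\mapsto GV$, and an operator at distance less than $1$ from a unitary one is invertible.
\end{proof}

Call the points $s_j=j/m$ \emph{nodes}. Let $\mathcal J_N$ be the space of \emph{broken Jacobi fields} on $[0,N]$: continuous maps that solve $D^2U=RU$ between consecutive nodes. Weak solutions of this equation are smooth, so the substitution $V(r)=U(Nr)$ identifies $\mathcal J_N$ with the $B_N$-orthogonal space of $\mathcal V_N$ in $\mathcal H$. By Lemmas~\ref{lem:schur} and~\ref{lem:short}, this space is a complement of $\mathcal V_N$. In other words, \emph{the values $U(s_0),\dots,U(s_{mN})$ are linear coordinates on $\mathcal J_N$.} Set
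\[\mathcal J_N(z)=\{U\in\mathcal J_N:U(N)=zU(0)\},\qquad\mu_N(z)=\ind\big(I_N|_{\mathcal J_N(z)}\big),\]
and let $\delta_{z,1}$ be $1$ if $z=1$ and $0$ otherwise.

\begin{prop}\label{prop:reduction}
For all $z\in\Sone$ and $N\ge1$,
\begin{equation}\label{eq:reduction}
\lambda_\gamma(z,N)=(mN-\delta_{z,1})\,\nu-\mu_N(z).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:schur} with $H=\mathcal H_z$ and $\mathcal V=\mathcal V_N$. The term at $t=N$ is $\mu_N(z)$. At $t=0$, the orthogonal space consists of the maps $V\in\mathcal H_z$ that are affine on each of the $mN$ subintervals. If $d_1,\dots,d_{mN}$ are the increments of $V$ on these subintervals, then
\[B_0(V,V)=mN\sum_jG(d_j,d_j).\]
The increments range over all tuples with $\sum_jd_j\in(z-1)\C^n$. For the form above, this space of tuples is the orthogonal sum of
\[\Big\{(d_j):\sum_jd_j=0\Big\}\qquad\text{and}\qquad\big\{(v,\dots,v):v\in(z-1)\C^n\big\}.\]
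Counting one coordinate of $\C^n$ at a time, the index is $(mN-1)\nu$ on the first summand and $(1-\delta_{z,1})\nu$ on the second.
\end{proof}

\section{The Fourier theorem and the spectral flow function}\label{sec:fourier}

From now on, each $U\in\mathcal J_N(z)$ is extended to $\R$ by the rule $U(s+N)=zU(s)$.

\begin{teo}[Fourier theorem]\label{thm:fourier}
For all $z\in\Sone$ and $N\ge1$,
\[\lambda_\gamma(z,N)=\sum_{w^N=z}\lambda_\gamma(w).\]
In particular, \eqref{eq:introfourier} holds.
\end{teo}

\begin{proof}
The nodes and the coefficients are $1$-periodic, so the shift $(\tau U)(s)=U(s+1)$ acts on $\mathcal J_N(z)$. It preserves $I_N$, whose integrand is $N$-periodic because $|z|=1$. Since $\tau^N=z\,\Id$, the shift is diagonalizable, and its eigenspaces are the spaces $\mathcal J_1(w)$ with $w^N=z$. If $U\in\mathcal J_1(w)$ and $W\in\mathcal J_1(w')$, then
\[I_N(U,W)=I_N(\tau U,\tau W)=w\overline{w'}\,I_N(U,W),\]
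so distinct eigenspaces are $I_N$-orthogonal. On each of them $I_N=NI_1$. Hence $\mu_N(z)=\sum_{w^N=z}\mu_1(w)$. Since also $mN-\delta_{z,1}=\sum_{w^N=z}(m-\delta_{w,1})$, the claim follows from \eqref{eq:reduction}.
\end{proof}

\begin{lem}\label{lem:kernel}
The nullity of $I_N$ on $\mathcal J_N(z)$ equals $\dim\Ker(\mathfrak P^N-z\,\Id)$.
\end{lem}

\begin{proof}
For $U,W\in\mathcal J_N(z)$, integration by parts gives
\[I_N(U,W)=\sum_{j=1}^{mN}G\big(DU(s_j^-)-DU(s_j^+),\,W(s_j)\big).\]
The values $W(s_1),\dots,W(s_{mN})$ are arbitrary. So the kernel consists of the unbroken Jacobi fields with $U(s+N)=zU(s)$.
\end{proof}

\begin{prop}\label{prop:jumps}
The function $\lambda_\gamma(z)+\nu\,\delta_{z,1}$ is locally constant outside the spectrum of $\mathfrak P$. In particular, $\lambda_\gamma$ is a step function. Its one-sided limits at any $z_0\in\Sone$ differ by at most $\dim\Ker(\mathfrak P-z_0\Id)$.
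\end{prop}

\begin{proof}
By \eqref{eq:reduction}, the function in question is $m\nu-\mu_1(z)$. Now $\mu_1(z)$ is the index of the Hermitian matrix obtained by restricting the fixed form $I_1$ to the node values $(v_0,\dots,v_{m-1},zv_0)$. This matrix is continuous in $z$. Continuity of its eigenvalues and Lemma~\ref{lem:kernel} give, for $z$ near $z_0$,
\[\mu_1(z_0)\le\mu_1(z)\le\mu_1(z_0)+\dim\Ker(\mathfrak P-z_0\Id),\]
which implies all the assertions.
\end{proof}

\section{A linear estimate for the spectral flow of the iterates}\label{sec:growth}

\subsection{Uniform growth}
Define
\[L_\gamma=\frac1{2\pi}\int_0^{2\pi}\lambda_\gamma(e^{i\theta})\dd\theta.\]

\begin{teo}\label{thm:growth}
For every $N\ge1$,
\[\nper\big(\gamma^{(N)}\big)-n\le\spfl\big(\gamma^{(N)}\big)+\nu-NL_\gamma\le n.\]
\end{teo}

\begin{proof}
Let $z\in\Sone\setminus\{1\}$ lie outside the spectrum of $\mathfrak P^N$. The condition $U(0)=0$ cuts out \emph{the same} subspace of codimension $n$ in $\mathcal J_N(z)$ and in $\mathcal J_N(1)$. Intersecting it with a maximal negative definite subspace of $\mathcal J_N(z)$ gives
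\[\mu_N(z)-n\le\mu_N(1).\]
The largest dimension of a negative semidefinite subspace is the index plus the nullity. Intersecting with such a subspace of $\mathcal J_N(1)$ and using Lemma~\ref{lem:kernel} gives
\[\mu_N(1)+\nper\big(\gamma^{(N)}\big)-n\le\mu_N(z).\]
By \eqref{eq:reduction}, these two inequalities say that
\[\nper\big(\gamma^{(N)}\big)-n\le\spfl\big(\gamma^{(N)}\big)+\nu-\lambda_\gamma(z,N)\le n.\]
This holds for all but finitely many $z$, so we may average over $\Sone$. By Theorem~\ref{thm:fourier}, the average of $\lambda_\gamma(z,N)$ is
\[\frac1{2\pi}\sum_{k=0}^{N-1}\int_0^{2\pi}\lambda_\gamma\big(e^{i(\theta+2\pi k)/N}\big)\dd\theta=NL_\gamma.\qedhere\]
\end{proof}

\begin{cor}\label{cor:dichotomy}
We have $\lim_{N\to\infty}\frac1N\spfl(\gamma^{(N)})=L_\gamma$ and, for all $N,P\ge1$,
\[\big|\spfl\big(\gamma^{(N+P)}\big)-\spfl\big(\gamma^{(N)}\big)-PL_\gamma\big|\le2n.\]
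Thus $\spfl(\gamma^{(N)})$ is bounded if $L_\gamma=0$, and has uniform linear growth otherwise.
\end{cor}

\begin{proof}
All the numbers $\spfl(\gamma^{(N)})-NL_\gamma$ lie in $[-n-\nu,\,n-\nu]$.
\end{proof}

\begin{rem}
Both bounds in Theorem~\ref{thm:growth} are attained. On a flat torus, a parallel frame has $\Gamma=R=0$, so $\lambda_\gamma(z,N)=0$ and $\nper(\gamma^{(N)})=n$. The theorem then reads $0\le\nu\le n$, and every such $\nu$ occurs.
\end{rem}

\begin{rem}
The application in \cite[Proposition~6.11]{JP} becomes explicit. Given closed geodesics $\gamma_1,\dots,\gamma_r$ and an integer $k$ with $|k+\nu|>n$, the equality $\spfl(\gamma_i^{(N)})=k$ forces $|NL_{\gamma_i}-k-\nu|\le n$, and in particular $L_{\gamma_i}\ne0$. So at most $\sum_{L_{\gamma_i}\ne0}\big(1+2n/|L_{\gamma_i}|\big)$ of their iterates have spectral flow $k$.
\end{rem}

\subsection{Geodesics without a periodic frame}\label{sub:frames}
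Let $\gamma$ be any closed geodesic, and let $T_s:\C^n\to T_{\gamma(s)}M\otimes\C$, $s\in[0,N]$, be any complexified smooth orthonormal frame. Put $S=T_N^{-1}T_0$. In \cite[\S4.5]{JP}, $\spfl(\gamma^{(N)})$ is defined as the spectral flow of $(B_t)_{t\in[0,N]}$ on $\{V\in\mathcal H:V(1)=SV(0)\}$, minus the index of $G$ on $(S-\Id)\C^n$. We check that our results hold for this definition too.

Choose $c$ and $m$ using one frame over $[0,2]$. The estimate in Lemma~\ref{lem:short} shows that, on each subinterval of $[0,2]$ of length at most $1/m$, the index form is invertible on the fields vanishing at the endpoints. This property is independent of the frame, so by periodicity it holds on every interval of length at most $1/m$. For $0<t\le N$, the form $B_t|_{\mathcal V_N}$ is isomorphic to a direct sum of such forms, and $B_0|_{\mathcal V_N}$ is unchanged. Hence Lemma~\ref{lem:short} remains true.

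Now regard $\mathcal J_N(z)$ as a space of complexified vector fields along $\gamma$, so that $\mu_N(z)$ involves no frame. In the proof of Proposition~\ref{prop:reduction}, replace $(z-1)\C^n$ by $(S-\Id)\C^n$. The second summand there contributes exactly the index subtracted in the definition, and so
\[\spfl\big(\gamma^{(N)}\big)=(mN-1)\nu-\mu_N(1).\]
This shows in passing that the spectral flow does not depend on the frame, a fact obtained in \cite{BP} through the Maslov index. Finally, take \eqref{eq:reduction} as the definition of $\lambda_\gamma(z,N)$ for $z\ne1$. The proofs after Proposition~\ref{prop:reduction} use only \eqref{eq:reduction} and the spaces $\mathcal J_N(z)$ with their node values, so they apply without change.

\end{document}
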